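# The Markov–Bernstein comparison theorem by one convex combination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Protasov proved that, for every monotone norm, the sharp Markov–Bernstein constant for real exponential polynomials increases strictly with each exponent. We give a short, self-contained proof. To replace an exponent $a$ by $b>a$, we average the old extremal function with an extremal function that may use both $a$ and $b$. The terms with exponent $a$ have opposite signs, so a suitable average cancels them. Repeated exponents and multiple zeros need no separate treatment.

## 1. The theorem, previous proofs, and what is new

Let $h=(h_1,\dots,h_n)$ be a list of positive numbers, with repetitions allowed. Write $D=d/dt$, and let $P_h$ be the space of real solutions on $\mathbb R$ of
$$(D+h_1)\cdots(D+h_n)f=0 .$$
This space has dimension $n$ and does not depend on the order of the list. It is spanned by the functions $t^je^{-ct}$, where $j$ is less than the multiplicity of $c$ in $h$. We call the elements of these spaces *exponential polynomials*.

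Let $X$ be the space of continuous real functions on $\mathbb R_+=[0,\infty)$ that are $O(e^{-ct})$ for some $c>0$. Fix a norm on $X$ that is *monotone*: $|f|\le |g|$ implies $\|f\|\le\|g\|$. Examples are the restriction of any monotone norm on $C_0(\mathbb R_+)$ and all the $L_r$-norms, $1\le r\le\infty$.

Fix an integer $\ell\ge1$ and put
$$\Phi(h)=\max\{\,p^{(\ell)}(0):\ p\in P_h,\ \|p\|\le1\,\}.$$

**Theorem** (Protasov [1, Theorem 1]). *If $h_k\le h'_k$ for all $k$ and $h\ne h'$, then $\Phi(h)<\Phi(h')$.*

### Previous proofs

I know of two approaches to results of this type.

*Variation of an exponent.* Protasov's proof is the only one I know of the full statement. It moves one exponent infinitesimally and linearizes. It then builds an improving direction in a confluent Descartes system, using an extra zero just left of the origin. Finally it estimates the remainder and passes from local to global monotonicity. A repeated moving exponent is handled by continuity, and the details are written for simple exponents and simple zeros. For the uniform norm, Protasov and Jungers [2, Theorem 1] had earlier shown that $(1,\dots,1)$ is the unique maximizer of $\Phi$ on $(0,1]^n$.

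*Interpolation.* An older method goes back to Pinkus and Smith [3] and was developed by Borwein and Erdélyi [4, 5, 6]. One shows that an extremal $p\in P_h$ has $n-1$ zeros, and constructs $q\in P_{h'}$ agreeing with $p$ at these zeros and at the endpoint. Descartes' rule, applied to $p$, $q$ and $p-q$, gives $|q|\le|p|$. One then compares derivatives. The version in [7, Lemmas 12.8 and 12.9] gives the non-strict inequality for values and first derivatives, distinct exponents, and weighted $L_r$-norms on a finite interval.

### What is new

The contribution is the proof. Like the earlier arguments, it changes one exponent at a time and uses the fact that extremals have the maximal number of zeros. We prove that fact in full for an arbitrary monotone norm.

The comparison argument that follows it in the earlier proofs is replaced by one convex combination, formula (2) below. No exponent is varied infinitesimally, and continuity in $h$ is not needed. No interpolant in $P_{h'}$ has to be constructed and compared with $p$, pointwise or through its derivatives. The norm bound is the triangle inequality, and the strict gain in the derivative follows by linearity. I have not found this argument in the literature.

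The preparatory lemmas use two classical ideas: Laguerre's application of Rolle's theorem to $e^{ct}f$, and the Chebyshev–Kolmogorov perturbation of an extremal with too few zeros. No result from the references is used.

Section 2 contains the whole proof. Section 3 records consequences, including a short derivation of the discretization bound of [1].

## 2. The proof

Zeros are counted with multiplicity. Put
$$D_cf=-(f'+cf)=-e^{-ct}(e^{ct}f)',\qquad F(f)=(D_0^\ell f)(0)=(-1)^\ell f^{(\ell)}(0).$$
The unit ball of $P_h$ is compact and symmetric, so $\Phi(h)$ is also the maximum of $F$ on it. Call any maximizer of $F$ an *extremal* for $h$. We have $\Phi(h)>0$, since $F(e^{-h_1t})=h_1^\ell>0$.

Recall the following fact.

**(Z)** *A nonzero $f\in P_h$ has at most $n-1$ real zeros.*

Indeed, either $f$ is a multiple of $e^{-h_nt}$, or $D_{h_n}f$ is a nonzero element of $P_{(h_1,\dots,h_{n-1})}$. In the second case use induction and Rolle's theorem.

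Define
$$K_h=\{f\in P_h:\ f>0\text{ on }(-\infty,0),\ \ f\text{ has }n-1\text{ zeros in }\mathbb R_+\}.$$
By (Z), if a nonzero $f\in P_h$ has $n-1$ zeros in $\mathbb R_+$, then $f$ or $-f$ lies in $K_h$.

**Lemma 1.** *Let $f\in K_h$.*

*(a) If $n\ge2$ and $h=(g,c)$, where $g$ is a list of length $n-1$, then $D_cf\in K_g$.*

*(b) $D_0f\in K_h$.*

*(c) $F(f)\ge0$, with equality only if $f$ has a zero of order greater than $\ell$ at $0$.*

*Proof.* Let $\varphi=e^{ct}f$, with $c=0$ in case (b). In that case $\varphi(t)\to0$ as $t\to+\infty$, and we count $+\infty$ as one more zero of $\varphi$. In both cases $\varphi$ has a first zero $z\in[0,\infty]$ and is positive on $(-\infty,z)$. In particular, $D_cf\not\equiv0$.

Rolle's theorem gives $n-2$ zeros of $D_cf\in P_g$ in $[z,\infty)$ in case (a), and $n-1$ zeros of $D_0f\in P_h$ there in case (b). By (Z) there are no others. So $\varphi'$ has constant sign on $(-\infty,z)$. This sign is negative, because $\varphi$ falls to $0$ at $z$. Hence
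$$D_cf>0\quad\text{on }(-\infty,z), \tag{1}$$
which proves (a) and (b).

By (b), all the numbers $d_j=(D_0^jf)(0)$ are nonnegative. If $d_j>0$, then the first zero of $D_0^jf$ is positive, and (1) gives $d_{j+1}>0$. So $d_\ell=0$ forces $d_0=\dots=d_\ell=0$. This proves (c). ∎

The next lemma is the only place where monotonicity of the norm is used.

**Lemma 2.** *Let $p,u$ be nonzero exponential polynomials with the same sign ($+$, $-$ or $0$) at every point of $\mathbb R_+$. Then $\|p-\lambda u\|<\|p\|$ for some $\lambda>0$.*

*Proof.* Take $\omega(t)=\delta e^{-ct}$ with $c,\delta>0$ so small that $p,u=o(\omega)$ at $+\infty$ and $\|\omega\|<\|p\|$.

The set $\{t\ge0:|p|\ge\omega\}$ is compact, and $u$ does not vanish on it. After multiplying $u$ by a large constant, we therefore have $|p|\le|u|+\omega$ on $\mathbb R_+$. The same argument with $p$ and $u$ exchanged gives $|u|\le|p|/\varepsilon+\omega$ for some $\varepsilon\in(0,1)$. Since the signs agree,
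$$|p-\varepsilon u|=\max\{\,|p|-\varepsilon|u|,\ \varepsilon|u|-|p|\,\}\le(1-\varepsilon)|p|+\varepsilon\omega .$$
Hence $\|p-\varepsilon u\|\le(1-\varepsilon)\|p\|+\varepsilon\|\omega\|<\|p\|$. ∎

**Lemma 3.** *Every extremal $p$ for $h$ lies in $K_h$.*

*Proof.* Suppose that $p$ has only $m\le n-2$ zeros in $\mathbb R_+$. Take a sublist $g$ of $h$ of length $m+2$. There is a nonzero $u\in P_g$ that has these $m$ zeros and satisfies $F(u)=0$, since these are only $m+1$ linear conditions.

By (Z), $u$ has at most one further zero in $\mathbb R_+$. Suppose it has one. Then $u$ or $-u$ lies in $K_g$, so by Lemma 1(c) the order of vanishing of $u$ at $0$ exceeds $\ell$. The order of $p$ at $0$ is at most $\ell$, because $F(p)\ne0$. So the further zero is at $0$, and $p$ vanishes there to order exactly $\ell\ge1$.

In either case, $u$ and $p$ vanish at the same points of $\mathbb R_+$, with the same multiplicities in $(0,\infty)$. After replacing $u$ by $-u$ if necessary, Lemma 2 gives $\lambda$ with
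$$\|p-\lambda u\|<1,\qquad F(p-\lambda u)=\Phi(h)>0 .$$
Normalizing $p-\lambda u$ contradicts the definition of $\Phi(h)$.

Thus $p$ has $n-1$ zeros in $\mathbb R_+$, and $p$ or $-p$ lies in $K_h$. Since $F(p)>0$, Lemma 1(c) excludes $-p$. ∎

**Proof of the Theorem.** Changing one entry at a time, we may assume that $h=(g,a)$ and $h'=(g,b)$ with $a<b$. The list $g$ may be empty, and it may contain $a$ or $b$.

Let $p$ be an extremal for $(g,a)$, and let $w$ be an extremal for the longer list $(g,a,b)$. The function $p$ lies in the unit ball of $P_{(g,a,b)}$. By Lemma 3 it is not an extremal there, because it has fewer than $n$ zeros. Hence
$$F(w)>F(p).$$

Let $L$ be the product of the operators $D_c$ over all entries $c$ of $g$. By Lemmas 3 and 1(a), $Lp\in K_{(a)}$ and $Lw\in K_{(a,b)}$. Therefore
$$Lp=\alpha e^{-at},\qquad Lw=\beta e^{-bt}-\gamma e^{-at},\qquad \alpha,\beta,\gamma>0 .$$
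Indeed, $\beta\gamma>0$ because $Lw$ has a real zero. Also $\beta>0$, because $Lw$ is positive near $-\infty$, where $e^{-bt}$ dominates.

Now put
$$q=\frac{\gamma\,p+\alpha\,w}{\gamma+\alpha}. \tag{2}$$
Then $Lq$ is a multiple of $e^{-bt}$, so $D_bLq=0$. This says that $q\in P_{(g,b)}$. As a convex combination of $p$ and $w$ with positive weights, $q$ satisfies $\|q\|\le1$ and $F(q)>F(p)$. Hence
$$\Phi(h')\ge F(q)>F(p)=\Phi(h). \qquad ∎$$

## 3. Consequences

Nothing in this section is needed for the Theorem.

### Complex coefficients

Define the norm of a complex function as the norm of its modulus. Allowing complex coefficients in $P_h$ then does not change the maximum of $|p^{(\ell)}(0)|$. To see this, multiply $p$ by a unimodular constant to make $p^{(\ell)}(0)$ real, and take the real part.

### The uniform Markov–Bernstein inequality

Suppose also that $\|f(\cdot+s)\|\le\|f\|$ for $s\ge0$, as holds for the $L_r$-norms. Since $P_h$ is invariant under translations, every nonzero $p\in P_h$ with $h\in(0,1]^n$ satisfies
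$$\sup_{t\ge0}|p^{(\ell)}(t)|\le\Phi(h)\,\|p\|\le\Phi(1,\dots,1)\,\|p\|.$$
The second inequality is strict unless $h=(1,\dots,1)$. The last constant is attained by a function $e^{-t}R(t)$, where $R$ is a polynomial of degree at most $n-1$.

This is the inequality of [1, Theorem 2]. The explicit estimates of the constant in [1, Theorem 3] come from Sklyarov's bounds for the Laguerre weight, which we do not reprove.

### The discretization step

The application to switching systems in [1, Theorems 4 and 5] also has a short proof. Taylor's formula, used directly in a Lyapunov norm, replaces the convex hull construction and the auxiliary extremal problem of [1, Section 7.2].

Let $\mathcal A$ be a compact set of real $n\times n$ matrices, and let $\varepsilon>0$. Assume that the Lyapunov exponent of $\mathcal A$ is less than $-\varepsilon$. That is, for some $C$ and some $\sigma<-\varepsilon$, all trajectories of $\dot x=A(t)x$ with measurable $A(t)\in\mathcal A$ satisfy $|x(t)|\le Ce^{\sigma t}|x(0)|$.

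Let $h(A)$ be the list of eigenvalues of $-(A+\varepsilon I)$. They may be complex, and they have positive real parts. For such a list $h$, let $M_2(h)$ be the best constant in $\|f''\|_\infty\le M_2(h)\|f\|_\infty$ on $\mathbb R_+$, over the complex solutions of $\prod_k(D+h_k)f=0$.

**Proposition.** *Suppose that $M_2(h(A))\le M$ for all $A\in\mathcal A$, and that*
$$0<\tau<\frac{2\varepsilon}{M+2\varepsilon^2}.$$
*Then the joint spectral radius of $\{I+\tau A:A\in\mathcal A\}$ is less than $1$.*

This is [1, Theorem 4]. The bound printed there has a maximum over $A$, where its proof gives the minimum.

*Proof.* Let $N(x)$ be the supremum of $e^{\varepsilon t}|x(t)|$ over all $t\ge0$ and all trajectories starting at $x$. This is a norm. Fix $A\in\mathcal A$ and put $B=A+\varepsilon I$. Concatenating trajectories shows that $N(e^{tB}x)\le N(x)$ for $t\ge0$.

Let $N(x)\le1$, and let $y$ be a linear functional of dual norm at most $1$. The function $f(t)=y(e^{tB}x)$ satisfies $\|f\|_\infty\le1$. By the Cayley–Hamilton theorem it solves the equation with list $h(A)$, so $\|f''\|_\infty\le M$. For $s>0$, Taylor's formula gives
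$$y\bigl((I+sB)x\bigr)=f(0)+sf'(0)\le f(s)+\tfrac12Ms^2\le1+\tfrac12Ms^2 .$$

Take $s=\tau/(1-\varepsilon\tau)$. Then $0<s<2\varepsilon/M$ and $I+\tau A=(I+sB)/(1+\varepsilon s)$. So the operator norm of $I+\tau A$ with respect to $N$ is at most
$$\frac{1+Ms^2/2}{1+\varepsilon s}<1 ,$$
uniformly in $A$. ∎

For the uniform version, let $n\ge2$ and suppose that every $A\in\mathcal A$ has spectral radius at most $r$. Let $M_{2,n}$ be the supremum of $M_2(h)$ over lists with $|h_k|\le1$ and $\operatorname{Re}h_k>0$. The example $te^{-t}$ shows that $M_{2,n}\ge2$.

Each eigenvalue $\mu$ of $A$ has $\operatorname{Re}\mu<-\varepsilon$, so $|\mu+\varepsilon|^2\le r^2-\varepsilon^2$. By rescaling time we may take $M=(r^2-\varepsilon^2)M_{2,n}$, and then $M+2\varepsilon^2\le r^2M_{2,n}$. So the conclusion of the Proposition holds whenever
$$0<\tau<\frac{2\varepsilon}{r^2M_{2,n}},$$
which is the bound of [1, Theorem 5]. If all the spectra are real, the Theorem lets us replace $M_{2,n}$ by $\Phi(1,\dots,1)$, taken with $\ell=2$ and the uniform norm. The conjecture of [1] that these two constants are equal is not addressed here.
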